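\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{M_r^{(\le\ell)}(n)}

\begin{document}

\title{On the Rate of Identifying Codes in Binary Hypercubes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code in the binary hypercube $\F^n$ is $(r,\le\ell)$-identifying if every
set of at most $\ell$ words can be recovered from the list of codewords
within distance $r$ of it. Let $\M$ be the minimum size of such a code.
Janson and Laihonen proved that
\[
\lim_{n\to\infty}\frac1n\log_2\M=1-h(\rho)
\]
when $\ell$ is fixed and $r/n\to\rho\in[0,1/2)$, where $h$ is the binary
entropy function. We give a short, self-contained proof, whose main step uses
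only a count of cosets and the triangle inequality. The proof yields an
explicit bound and works unchanged for all $\ell=o(n)$. For $\rho>0$, this
range of $\ell$ cannot be enlarged.
\end{abstract}

\section{Introduction}

We regard the binary hypercube as the vector space $\F^n$ over the field
$\F=\{0,1\}$, and call its elements \emph{words}. The \emph{weight} $w(x)$
counts the ones in $x$, and the \emph{distance} between $x$ and $y$ is
$d(x,y)=w(x+y)$. For a word $x$ and a set of words $X$, put
\[
B_r(x)=\{z\in\F^n\mid d(z,x)\le r\},\qquad B_r(X)=\bigcup_{x\in X}B_r(x).
\]
Each ball $B_r(x)$ contains $V(n,r)=\sum_{i=0}^r\binom ni$ words. A
\emph{code} is a nonempty set of words, which are then called its
\emph{codewords}.

\begin{definition}
For integers $r\ge0$ and $\ell\ge1$, a code $C\subseteq\F^n$ is
$(r,\le\ell)$-\emph{identifying} if the map $X\mapsto B_r(X)\cap C$ is
injective on the subsets of $\F^n$ with at most $\ell$ elements, the empty set
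included.
\end{definition}

These codes go back to Karpovsky, Chakrabarty and Levitin \cite{kcl}, who used
them to locate faults in a network of processors; see \cite{hjl} for a survey.
We write $\M$ for the minimum size of an $(r,\le\ell)$-identifying code in
$\F^n$, with the value $\infty$ if there is none.

The growth of $\M$ is described by the entropy function
$h(t)=-t\log_2t-(1-t)\log_2(1-t)$, where $h(0)=0$. It enters through the
textbook inequalities
\begin{equation}\label{entropy}
\frac{2^{nh(r/n)}}{n+1}\le\binom nr\le V(n,r)\le2^{nh(r/n)},
\qquad 0\le r\le n/2.
\end{equation}
(With $t=r/n$, the $n+1$ numbers $\binom ni t^i(1-t)^{n-i}$ have sum $1$ and
are largest at $i=r$. Moreover $t^i(1-t)^{n-i}\ge2^{-nh(t)}$ for $i\le r$,
with equality at $i=r$.)

An identifying code tells every singleton from the empty set, so the balls of
radius $r$ around its codewords cover $\F^n$. This gives the well-known lower
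bound
\begin{equation}\label{lower}
\M\ge\frac{2^n}{V(n,r)}\ge2^{n(1-h(r/n))},\qquad 0\le r\le n/2.
\end{equation}

Honkala and Lobstein \cite{hl} proved that the exponent in \eqref{lower} is
asymptotically correct for $\ell=1$ and $r=\lfloor\rho n\rfloor$. For fixed
$\ell\ge2$ and $\rho\le1/(2\ell+1)$, Exoo, Laihonen and Ranto \cite{elr}
obtained an upper bound with the exponent
$1-(1-2\ell\rho)h(\rho/(1-2\ell\rho))$. Janson and Laihonen
\cite[Theorem~1]{jl} closed the gap: their main theorem is the case of
constant $\ell$ of the following statement, which we prove in
Section~\ref{Sproof}.

\begin{theorem}\label{Tmain}
Let $r=r(n)\ge0$ and $\ell=\ell(n)\ge1$ be integers such that
$r/n\to\rho\in[0,1/2)$ and $\ell/n\to0$. Then
\[
\lim_{n\to\infty}\frac1n\log_2\M=1-h(\rho).
\]
\end{theorem}

The difficulty is to show that $\ell$ balls always leave a large part of any
other ball of the same radius uncovered. The argument in \cite{jl}, the only
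earlier one known to us, splits the coordinates into $2^\ell$ classes
according to the centres of the balls. It assumes a sequence of
counterexamples and extracts a subsequence along which the size of each class
is constant or tends to infinity. It then conditions on the small classes and
applies a law of large numbers for hypergeometric variables to the large ones.
No explicit constant results.

We use instead the fact that $\ell$ words span a subspace with at most
$2^\ell$ elements. A lightest word in a coset of this subspace is at least as
close to $0$ as to any of the $\ell$ words, and such lightest words make up at
least a fraction $2^{-\ell}$ of the space. This treats all positions of the
centres at once, with no classes, subsequences or limit theorems.

Constant $\ell$ plays no special role in this argument. The next observation,
which is not needed for Theorem~\ref{Tmain}, shows that the condition
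$\ell/n\to0$ is the right one.

\begin{theorem}\label{Tsharp}
If $2\le\ell\le n$ and $0\le r\le n$, then
$\M\ge e^{r(\ell-1)/n}\,2^n/\binom nr$.
\end{theorem}

\begin{proof}
Given a word $x$, let $Y$ consist of the words obtained from $x$ by changing
one of the first $\ell-1$ coordinates. A codeword that tells $Y\cup\{x\}$ from
$Y$ must be at distance exactly $r$ from $x$ and agree with $x$ in those
coordinates. One codeword can do this for at most
\[
\binom{n-\ell+1}{r}\le\Bigl(1-\frac{\ell-1}{n}\Bigr)^r\binom nr
\le e^{-r(\ell-1)/n}\binom nr
\]
of the $2^n$ words $x$.
\end{proof}

Since $\M$ is nondecreasing in $\ell$, it follows from Theorem~\ref{Tsharp}
and \eqref{entropy} that, for $0<\rho<1/2$, the conclusion of
Theorem~\ref{Tmain} holds only if $\ell/n\to0$.

\section{Proof of the main result}\label{Sproof}

As in \cite{elr} and \cite{jl}, we first reduce the problem to an estimate on
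balls. The reduction is a variant of the nonconstructive bound of \cite{elr},
and its proof is the usual union bound.

\begin{theorem}\label{Trandom}
Let $p>0$, and suppose that $|B_r(x)\setminus B_r(Y)|\ge p2^n$ for every
$Y\subseteq\F^n$ with $|Y|\le\ell$ and every word $x\notin Y$. Then
$\M\le\lceil(\ell+1)n/p\rceil$.
\end{theorem}

\begin{proof}
Form $C$ by drawing $K=\lceil(\ell+1)n/p\rceil$ words independently and
uniformly. There are at most $2^{(\ell+1)n}$ pairs $(x,Y)$ as in the
statement, because $Y$ can be written as
$\{y_1,\dots,y_\ell\}\setminus\{x\}$. Hence $C$ misses one of the sets
$B_r(x)\setminus B_r(Y)$ with probability at most $2^{(\ell+1)n}e^{-pK}<1$.
Fix a code $C$ that meets them all.

If $X\ne Y$ both have at most $\ell$ elements, we may name them so that there
is an $x\in X\setminus Y$. Some codeword then lies in $B_r(X)$ but not in
$B_r(Y)$. Thus $C$ is $(r,\le\ell)$-identifying.
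\end{proof}

The following estimate takes the place of \cite[Theorem~7]{jl}.

\begin{theorem}\label{Tballs}
Let $1\le\ell<n$, $m=n-\ell$ and $r\ge0$, and suppose that
\begin{equation}\label{small}
V(m,r)\le2^{m-\ell-1}.
\end{equation}
Then, for every $Y\subseteq\F^n$ with $|Y|\le\ell$ and every word $x\notin Y$,
\[
|B_r(x)\setminus B_r(Y)|\ge2^{-\ell-1}\binom mr.
\]
\end{theorem}

Before proving it, we deduce the main result.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
With $m=n-\ell$ we have $m/n\to1$ and $r/m\to\rho$. By \eqref{entropy}, both
$V(m,r)$ and $\binom mr$ are $2^{nh(\rho)+o(n)}$. Since $h(\rho)<1$ and
$2^{m-\ell-1}=2^{n-o(n)}$, condition \eqref{small} holds for large $n$.
Theorems~\ref{Trandom} and~\ref{Tballs} then give
\begin{equation}\label{upper}
\M\le\left\lceil\frac{(\ell+1)\,n\,2^{n+\ell+1}}{\binom{n-\ell}{r}}\right\rceil.
\end{equation}
The right-hand side is $2^{n(1-h(\rho))+o(n)}$, which matches \eqref{lower}.
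\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tballs}]
Translate so that $x=0$. Call a word $u$ \emph{good} if $d(u,y)>w(u)$ for all
$y\in Y$.

We first find many good words. As $0\notin Y$, we can choose $\ell$
coordinates such that each $y\in Y$ has a one in at least one of them. Let
$Q\cong\F^m$ be the space of words that vanish in these coordinates, and let
$y'\in Q$ be $y$ with these coordinates set to zero. The words $y'$, $y\in Y$,
span a subspace $G$ of dimension at most $\ell$, which has at least
$2^{m-\ell}$ cosets in $Q$. A word $u$ of minimum weight in such a coset is
good, because $u+y'$ lies in the same coset and so
\[
d(u,y)>d(u,y')=w(u+y')\ge w(u)\qquad\text{for all }y\in Y.
\]
Thus $Q$ contains at least $2^{m-\ell}$ good words. By \eqref{small}, at least
$2^{m-\ell-1}$ of them have weight greater than $r$.

Now pick $u$ uniformly among all words of $Q$ of weight greater than $r$.
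Obtain $z$ from $u$ by keeping a uniformly chosen set of $r$ of its ones and
turning the others into zeros. With probability at least $2^{-\ell-1}$ the
word $u$ is good, and in that case
\[
d(z,y)\ge d(u,y)-d(u,z)>w(u)-(w(u)-r)=r\qquad\text{for all }y\in Y,
\]
so that $z\in B_r(0)\setminus B_r(Y)$. The distribution of $z$ is invariant
under permutations of the $m$ free coordinates, so it is uniform on the
$\binom mr$ words of weight $r$ in $Q$. Hence at least $2^{-\ell-1}\binom mr$
of these words lie in $B_r(0)\setminus B_r(Y)$.
\end{proof}

\begin{remark}
The ingredients of the last proof are classical. Lightest words of cosets are
the coset leaders of decoding theory. Their stability under deletion of ones
is the monotone structure of correctable errors; see
\cite[Theorem~3.11]{pw} and \cite{hkl}. The passage from $u$ to $z$ is the
familiar argument, going back to Sperner \cite{sp}, that the density of a
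down-set in a layer of the cube does not increase with the weight. Requiring
$z$ to vanish in a few coordinates has a counterpart in the treatment of the
small classes in \cite{jl}. What we add is the application of coset leaders to
the code $G$ generated by the punctured centres.
\end{remark}

\begin{remark}
The bound \eqref{upper} is valid whenever \eqref{small} holds, and this
includes radii close to $n/2$. Fix $\ell$ and $b>\sqrt\ell$, and let
$n/2-b\sqrt n\le r\le n/2-\sqrt{\ell n}$. Hoeffding's inequality
$V(m,r)\le2^m\exp(-2(m/2-r)^2/m)$ gives $V(m,r)\le2^me^{-2\ell+o(1)}$, which
implies \eqref{small} for large $n$. By Stirling's formula $\binom mr$ is of
order $2^n/\sqrt n$, and so $\M=O(n^{3/2})$. This bound is proved in
\cite[Theorem~4]{jl} by a separate argument, with any constant $a>0$ in place
of $\sqrt\ell$. We do not reprove the additional results of \cite{jl} for
radii that are closer to $n/2$.
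\end{remark}

\end{document}
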